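\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\start}{\mathord{\triangleright}}
\newcommand{\fin}{\mathord{\triangleleft}}

\begin{document}

\title{Undecidability of equivalence for linear probabilistic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear probabilistic loop repeatedly multiplies a vector by a matrix drawn at
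random from a finite list. Linear algebra decides whether two outputs of such a
loop are always equal, and whether they always have the same moment of a given
order. We prove that no algorithm decides whether they always have the same
distribution, already for triangular integer matrices of size six. Consequently,
equivalence is undecidable for probabilistic programs with linear assignments and
no guards on their variables, and for copyful probabilistic streaming string
transducers with a one-letter output alphabet.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equal values and equal moments}\label{ssec:known}
Let $A_1,\ldots,A_r$ be integer $d\times d$-matrices and let $v\in\ZZ^d$.
Consider the program that starts with $\xi_0=v$ and computes
\[ \xi_n=A_{a_n}\xi_{n-1}, \]
where $a_1,a_2,\ldots$ are independent and uniformly distributed in
$\{1,\ldots,r\}$. We observe two linear forms $X_n=\lambda\xi_n$ and
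$Y_n=\mu\xi_n$. The program never branches on the value of a variable, and for
this reason many questions about it can be answered exactly.

For instance, it has been known since \cite{Sch} how to decide whether
$X_n=Y_n$ holds for all $n$ and all random choices. One can even compute all
polynomial relations satisfied by the vectors $\xi_n$ \cite{HOPW}. Moreover, for
each $j$ the moments $\EE[X_n^j]$ and $\EE[Y_n^j]$ satisfy a computable linear
recurrence in $n$, so one can decide whether they agree at all times. Such
recurrences underlie the moment-based analysis of probabilistic loops in
\cite{BKS,MMK}.

\subsection{Our result: equality in distribution is undecidable}
The natural notion of equivalence for probabilistic programs lies between these
two conditions. We call the two outputs \emph{equivalent} if $X_n$ and $Y_n$
have the same distribution for every $n\geq1$. This amounts to the equality of
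all moments. Each of these countably many conditions can be checked, but we
show that their conjunction cannot, even when $Y_n=-X_n$.

\begin{thm}[Main Theorem]\label{thm:main}
The following problem is undecidable. The input is a finite list of lower
triangular integer $6\times6$-matrices with diagonal entries in $\{-1,0,1\}$.
Let $X_n$ be the last coordinate of $\xi_n$, where $\xi_0=(1,0,0,0,0,1)^T$. The
question is whether $X_n$ and $-X_n$ have the same distribution for all
$n\geq1$. More precisely, this problem is complete for the co-recursively
enumerable sets.
\end{thm}

The first example below shows that equivalences of this size include classical
equidistribution theorems. The second shows how an inequivalence can be
invisible to many moments.

\begin{ex}
Read a uniformly random binary word from left to right, and update five
variables $t,o,m,x,y$, all initially zero, by the simultaneous assignments
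\begin{align*}
(t,o,m,x,y)&\leftarrow(t+1,\ o+1,\ t+1,\ x,\ y) &&\text{on reading }1,\\
(t,o,m,x,y)&\leftarrow(t+1,\ o,\ 0,\ x+o,\ y+m) &&\text{on reading }0.
\end{align*}
With a constant coordinate in front, these are two lower triangular
$6\times6$-matrices. The variable $x$ counts the inversions of the word, and $y$
is its major index. These two outputs are equivalent by a theorem of MacMahon
\cite{Mac}, although they already differ on the word $010$.
\end{ex}

\begin{ex}\label{ex:moments}
Let $\delta_1,\delta_2,\ldots$ be independent, each taking the values $1,0,-1$
with probabilities $\frac14,\frac12,\frac14$. Put
$Z_n=\delta_1+\cdots+\delta_n$ and $X_n=(-1)^{Z_n}(1+Z_n)$. This is an output of
a loop with $d=2$, and Proposition~\ref{prop:key} gives
\[ \EE[\sin(\theta X_n)]=\sin(\theta)\sin^{2n}(\theta/2). \]
So the moments of $X_n$ and $-X_n$ agree up to order $2n$ and differ in order
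$2n+1$.
\end{ex}

\subsection{Variations: two matrices, invertible matrices, and bounded size}
In the Main Theorem the dimension is fixed, the number of matrices is unbounded,
and singular matrices are allowed. The next theorem varies these conditions.

\begin{thm}\label{thm:variations}
Let the dimension $d$ be part of the input.
\begin{enumerate}
\item Equivalence is undecidable when $r=2$, the entries of $A_1,A_2,v$ are
nonnegative, and the outputs are two coordinates.
\item When each $A_a$ is, up to sign, lower unitriangular, equivalence cannot be
decided by a primitive recursive algorithm.
\end{enumerate}
\end{thm}

It is not possible to fix both $d$ and $r$, because then Noetherianity
intervenes. Our results say that it does so in a noneffective way.

\begin{thm}\label{thm:bounded}
For all $d,r$ there is a least integer $J(d,r)\geq0$ such that, for every loop
with $r$ matrices of size $d$, two outputs are equivalent as soon as their moments
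of order at most $J(d,r)$ agree for all $n\geq1$. Hence equivalence is decidable
for each fixed pair $(d,r)$. However, neither $r\mapsto J(6,r)$ nor
$d\mapsto J(d,2)$ is bounded above by a computable function.
\end{thm}

A \emph{probabilistic streaming string transducer} has a finite control and
finitely many registers holding words. On each input letter it randomly chooses
one of finitely many updates, which replace every register by a concatenation of
registers and output letters. At the end it outputs a register. It is
\emph{copyless} if no update uses a register twice; the unrestricted model is
called \emph{copyful}. Two such transducers are equivalent if they have the same
output distribution on every input.

\begin{cor}\label{cor:programs}
Both of the following problems are undecidable.
\begin{enumerate}
\item Equality of the output distributions of two programs of the form
\begin{center}
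$\xi\leftarrow v$; \ \textup{repeat} $\xi\leftarrow A_a\xi$ \textup{with $a$
uniformly random, until a fair coin shows heads}; \ \textup{return} $\lambda\xi$
\end{center}
with six integer variables.
\item Equivalence of copyful probabilistic streaming string transducers, even
with one input letter and one output letter.
\end{enumerate}
\end{cor}

For copyless updates of integer variables the problem is decidable; see
Proposition~\ref{prop:copyless}. We do not settle the case of copyless
transducers over a larger output alphabet, nor do we know whether the problem in
Theorem~\ref{thm:variations}(2) is decidable.

\subsection{Relation to existing literature}
Randomness and copying are each harmless on their own. Equivalence of one-way
probabilistic transducers is decidable by the theorem of Harju and Karhum\"aki on
multitape automata with multiplicities \cite{HK}. Equivalence of deterministic
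copyful streaming string transducers is decidable as well \cite{FR}, and this
extends to top-down tree-to-string transducers \cite{SMK}.
Corollary~\ref{cor:programs} shows that decidability is lost when the two
features are combined. We are not aware of an earlier solution of the problems
treated here.

There are many undecidable questions about the \emph{set} of products of given
matrices, starting with whether it contains zero \cite{Pat}. Such results do not
carry over directly to distributions. Indeed, several of them hold for a fixed
number of matrices of a fixed size, which Theorem~\ref{thm:bounded} rules out in
our setting. Any reduction has to produce distributions whose difference cancels
in an uncomputable number of moments.

The work closest to ours is by Boiret, Pi\'orkowski and Schmude \cite{BPS}. They
prove undecidability for register automata that can multiply polynomials and
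substitute into them, by forming a product that vanishes on every faulty run of a
counter system. Products over all positions of a word also occur in the weighted
automata of \cite{BGMZ}. We use this idea, together with the observation, going
back to Araki and Kasami \cite{AK}, that resets behave like zero tests once one
checks that nothing has been lost. A linear loop cannot multiply its variables.
Our contribution is to make the product appear in the characteristic function of
the output instead, by a signed cancellation in the spirit of Prouhet's solution
of the Tarry--Escott problem.

\subsection{Organisation of this paper}
Section~\ref{sec:setup} collects basic facts on loops and introduces
\emph{test systems}. A test system attaches integers to each position of a word,
computed from the prefix and the suffix at that position, and accepts the word if
none of them is zero. In Section~\ref{sec:core} we prove the Encoding Theorem,
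Theorem~\ref{thm:encoding}, which turns a test system into a loop whose output
is asymmetric exactly at the lengths of the accepted words. It rests on the
formula in Proposition~\ref{prop:key}. In Section~\ref{sec:proof} we describe
runs of counter machines by test systems and deduce the results stated above.

\subsection{Notation and conventions}
\begin{itemize}
\item We write $\NN=\{0,1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$.
\item Given square matrices $M_a$ indexed by letters and a word
$w=a_1\cdots a_n$, we write $M_w=M_{a_n}\cdots M_{a_1}$. Thus $M_{ps}=M_sM_p$,
and the empty word gives the identity matrix.
\item Lists of matrices may contain repetitions.
\item A real random variable $X$ is \emph{symmetric} if $X$ and $-X$ have the
same distribution. Since the characteristic function determines the
distribution, this holds if and only if $\EE[\sin(\theta X)]=0$ for all
$\theta\in\RR$.
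\item The imaginary unit is $\mathrm{i}$, while $i$ is an index.
\end{itemize}

\section{Loops and test systems}\label{sec:setup}

\subsection{Loops and their moments}

\begin{de}
A \emph{loop} of dimension $d$ consists of a list
$A_1,\ldots,A_r\in\ZZ^{d\times d}$ with $r\geq1$ and a column vector
$v\in\ZZ^d$. Its \emph{state} at time $n$ is $\xi_n=A_wv$, where $w$ is uniform
in $[r]^n$. An \emph{output} is a sequence $X_n=\lambda\xi_n$, where $\lambda$ is
an integer row vector.
\end{de}

Each $X_n$ takes finitely many values. Hence its distribution is computable and
is determined by its moments. In particular, inequivalence of two outputs is
recursively enumerable.

\begin{lm}\label{lm:moment}
Let $X_n,Y_n$ be outputs of a loop of dimension $d$, and let $j\geq1$. If
$\EE[X_n^j]=\EE[Y_n^j]$ for $n=1,\ldots,d^j$, then this holds for all $n\geq1$.
\end{lm}

\begin{proof}
Let $C=\frac1r\sum_a A_a^{\otimes j}$, a matrix of size $d^j$. By independence,
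\[ \EE[X_n^j]-\EE[Y_n^j]
=(\lambda^{\otimes j}-\mu^{\otimes j})\,C^n\,v^{\otimes j}. \]
By the Cayley--Hamilton theorem, each $C^n$ with $n\geq1$ is a linear combination
of $C,C^2,\ldots,C^{d^j}$.
\end{proof}

\subsection{Copyless updates}
When no variable is used twice, all moments can be treated at once. This is the
commutative case of the argument in \cite{HK}. It is not needed later, but it
shows that copying is essential for our results.

\begin{prop}\label{prop:copyless}
Consider a process on $\ZZ^d$ with a fixed initial vector and independent,
uniformly random updates $\xi\leftarrow C_a\xi+b_a$, $a\in[r]$. Assume that each
$C_a$ is a $0/1$-matrix with at most one nonzero entry in each column. If two
coordinates have the same distribution at the times $1,\ldots,2^d$, then they do
so at all times $n\geq1$.
\end{prop}

\begin{proof}
For a row vector $\rho\in\{0,1\}^d$ set
$\varphi_n(\rho)=\EE[t^{\rho\xi_n}]\in\QQ(t)$. The vector $\rho C_a$ lies again
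in $\{0,1\}^d$, and
\[ \varphi_{n+1}(\rho)=\frac1r\sum_a t^{\rho b_a}\varphi_n(\rho C_a). \]
So $\varphi_{n+1}=\Phi\varphi_n$ for a matrix $\Phi$ of size $2^d$ over $\QQ(t)$,
and we conclude as in Lemma~\ref{lm:moment}.
\end{proof}

\subsection{A normal form}
The following reductions are standard for weighted automata. The last one is
Turakainen's \cite{Tur}.

\begin{lm}\label{lm:normal}
From a loop with two outputs one can compute a loop with two matrices, in which
the matrices and the initial vector have entries in $\NN$, together with two
coordinates that are equivalent if and only if the given outputs are.
\end{lm}

\begin{proof}
First append zero matrices until the list has length $2^b$ with $b\geq1$. If one
of these is ever chosen, then both outputs are zero from then on. Conditionally
on none being chosen up to time $n$, the outputs have their old distributions.
So this step does not affect equivalence.

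Next index the list by $\{0,1\}^b$, and replace $\ZZ^d$ by a direct sum of
copies of $\ZZ^d$, one for each binary word $p$ of length less than $b$. For
$c\in\{0,1\}$, the new matrix with index $c$ maps the copy $p$ identically to the
copy $pc$ if $|pc|<b$. If $|pc|=b$, it maps the copy $p$ via $A_{pc}$ to the copy
labelled by the empty word. We place the initial vector in that last copy and
read the outputs there. At time $bn$ the new outputs are distributed as the old
ones at time $n$. At all other times both are zero.

Then add two coordinates, which each matrix $A$ sets to $\lambda A\xi$ and
$\mu A\xi$. The outputs are now coordinates. Write $d$ again for the dimension.

Finally, for $x\in\ZZ^d$ put $\widetilde{x}=(0,x,-\sum_i x_i)\in\ZZ^{d+2}$. Border
each of the two matrices $A$ to a matrix
\[ \widetilde{A}=\begin{pmatrix}0&0&0\\ *&A&0\\ *&*&0\end{pmatrix} \]
by choosing the first column so that the middle rows sum to zero, and taking for
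the last row minus the sum of the other rows. Then
$\widetilde{A}\widetilde{x}=\widetilde{Ax}$ and $\widetilde{A}\mathbf{1}=0$, where
$\mathbf{1}$ is the all-one vector. Choose $c\in\NN$ so large that both matrices
$A'=\widetilde{A}+c\mathbf{1}\mathbf{1}^T$ and the vector
$v'=\widetilde{v}+c\mathbf{1}$ are nonnegative. Since
$\mathbf{1}^T\widetilde{x}=0$, induction on $|w|$ gives
\[ A'_wv'=\widetilde{A_wv}+c\,\bigl(c(d+2)\bigr)^{|w|}\mathbf{1}. \]
Thus at each time both outputs are shifted by the same nonrandom number.
\end{proof}

\subsection{Test systems}

\begin{de}\label{de:test}
A \emph{test system} of size $(m,m')$ consists of a nonempty finite alphabet
$\Sigma$, an integer $k\geq1$, and for each $a\in\Sigma$:
\begin{enumerate}
\item a matrix $M_a\in\ZZ^{m\times m}$ with first row $(1,0,\ldots,0)$;
\item a matrix $N_a\in\ZZ^{m'\times m'}$ with last column $(0,\ldots,0,1)^T$; and
\item matrices $T_{a,1},\ldots,T_{a,k}\in\ZZ^{m'\times m}$.
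\end{enumerate}
Let $u\in\ZZ^m$ be the first standard basis vector and $u'\in\ZZ^{m'}$ the last
one. The \emph{past} of a word $p$ is the column vector $P(p)=M_pu$. The
\emph{future} of a word $s$ is the row vector $F(s)=(u')^TN_s$. The \emph{tests}
of a word $w=a_1\cdots a_n$ are the integers
\[ \tau_{i,j}(w)=F(a_{i+1}\cdots a_n)\;T_{a_i,j}\;P(a_1\cdots a_{i-1}),
\qquad i\in[n],\ j\in[k]. \]
The word $w$ is \emph{accepted} if it is nonempty and all its tests are nonzero.
\end{de}

\begin{re}\label{re:registers}
We have $P(pa)=M_aP(p)$ and $F(as)=F(s)N_a$. The first entry of $P(p)$ and the
last entry of $F(s)$ are always $1$. The remaining entries of the past are
therefore registers that start at zero and undergo affine updates as the word is
read from the left. Those of the future are similar, but the word is read from
the right. Every affine-linear expression in these registers with integer
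coefficients has the form $F(s)TP(p)$. We will specify test systems by giving the
registers and such expressions.
\end{re}

\begin{ex}
Let $\Sigma=\{+,-\}$, and let $H(w)$ be the number of letters $+$ minus the number
of letters $-$ in $w$. Take $P(p)=(1,H(p))^T$ and $F(s)=(-H(s),1)$. At a letter
$-$ with prefix $p$ we test $H(p)$, and at a letter $+$ with suffix $s$ we test
$-H(s)$. Since $H$ changes in unit steps, the first family of tests is passed
exactly when $H\geq0$ on all prefixes, and the second exactly when $H\leq0$ on
all suffixes. So the accepted words are the nonempty Dyck words. Although each
test is an inequation, the two directions together enforce the equation $H(w)=0$.
\end{ex}

\section{Encoding a test system in a distribution}\label{sec:core}

\subsection{The Encoding Theorem}
In this section we show that a loop can detect whether a test system accepts
a word of a given length.

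\begin{thm}[Encoding Theorem]\label{thm:encoding}
From a test system of size $(m,m')$ one can construct, primitive recursively, a
loop of dimension $m+m'$ with initial vector $(u,u')$, all of whose matrices have
the form
\[ \pm\begin{pmatrix}M_a&0\\ *&N_a\end{pmatrix},\qquad a\in\Sigma, \]
such that its last coordinate $X_n$ has the following properties for every
$n\geq1$.
\begin{enumerate}
\item If no word of length $n$ is accepted, then $X_n$ is symmetric.
\item If some word of length $n$ is accepted, then $\EE[\sin X_n]>0$. In
particular, $X_n$ is not symmetric.
\end{enumerate}
\end{thm}

The idea is to choose the word at random and to attach an independent coin to each
test. The coin adds a multiple of the test to the output and may change the
overall sign. If some test is zero, then its coin affects only the sign, and
this makes the output symmetric.

\subsection{A key proposition}
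Define $\delta:[4]\to\ZZ$ by $\delta(1)=1$, $\delta(2)=\delta(3)=0$ and
$\delta(4)=-1$. For $a\in\Sigma$ and $c=(c_1,\ldots,c_k)\in[4]^k$ set
\begin{equation}\label{eq:matrices}
A_{a,c}=(-1)^{\delta(c_1)+\cdots+\delta(c_k)}
\begin{pmatrix}M_a&0\\ \sum_{j=1}^k\delta(c_j)T_{a,j}&N_a\end{pmatrix}.
\end{equation}
Our loop consists of these $4^k|\Sigma|$ matrices and the initial vector $(u,u')$.

\begin{prop}\label{prop:key}
The last coordinate $X_n$ of this loop satisfies, for all $\theta\in\RR$,
\[ \EE[\sin(\theta X_n)]=\frac{\sin\theta}{|\Sigma|^n}\sum_{w\in\Sigma^n}\
\prod_{i=1}^n\prod_{j=1}^k\sin^2\!\Bigl(\frac{\theta\,\tau_{i,j}(w)}{2}\Bigr). \]
\end{prop}

\begin{proof}
The first $n$ random choices give a uniform word $w=a_1\cdots a_n\in\Sigma^n$ and
numbers $\delta_{i,j}$ for $i\in[n]$, $j\in[k]$. All of these are independent, and
each $\delta_{i,j}$ equals $1,0,-1$ with probabilities
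$\frac14,\frac12,\frac14$. Put
\[ S=\prod_{i,j}(-1)^{\delta_{i,j}}
\qquad\text{and}\qquad Z=\sum_{i,j}\delta_{i,j}\,\tau_{i,j}(w). \]
Multiplying out the block triangular matrices, we find that the last $m'$
coordinates of $\xi_n$ form the vector
\[ S\Bigl(N_wu'+\sum_{i=1}^n N_{a_{i+1}\cdots a_n}
\Bigl(\sum_{j=1}^k\delta_{i,j}T_{a_i,j}\Bigr)M_{a_1\cdots a_{i-1}}u\Bigr). \]
Now multiply on the left by $(u')^T$. Since $N_wu'=u'$, this gives $X_n=S(1+Z)$.

For any fixed integer $\tau$ we have
\[ \EE\bigl[(-1)^{\delta_{i,j}}e^{\mathrm{i}\theta\delta_{i,j}\tau}\bigr]
=\tfrac12-\tfrac14e^{\mathrm{i}\theta\tau}-\tfrac14e^{-\mathrm{i}\theta\tau}
=\sin^2(\theta\tau/2). \]
The tests depend on $w$ only, so by independence
\[ \EE\bigl[Se^{\mathrm{i}\theta Z}\bigm| w\bigr]
=\prod_{i,j}\sin^2\bigl(\theta\,\tau_{i,j}(w)/2\bigr), \]
which is a real number. As $S=\pm1$ and the sine is odd, we have
$\sin(\theta X_n)=\operatorname{Im}\bigl(e^{\mathrm{i}\theta}\,
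Se^{\mathrm{i}\theta Z}\bigr)$. Hence the conditional expectation of
$\sin(\theta X_n)$ given $w$ is $\sin\theta$ times the product above. Averaging
over $w$ completes the proof.
\end{proof}

\begin{re}
Example~\ref{ex:moments} is the case of one letter and one test with constant
value $1$. In general, the right-hand side in Proposition~\ref{prop:key} vanishes
to order at least $2kn+1$ at $\theta=0$. So an accepted word of length $n$ is not
seen by any moment of $X_n$ of lower order.
\end{re}

\subsection{Proof of Theorem~\ref{thm:encoding}}
The matrices \eqref{eq:matrices} have the required form. If no word of length $n$
is accepted, then every product in Proposition~\ref{prop:key} has a factor that is
identically zero. Hence $\EE[\sin(\theta X_n)]=0$ for all $\theta$, which
proves~(1).

For (2), take $\theta=1$. We have $\sin1>0$, and all products are nonnegative.
Since $\pi$ is irrational, $\sin^2(\tau/2)>0$ for every nonzero integer $\tau$.
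So the product belonging to an accepted word is positive. \qed

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Counter machines}
A \emph{two-counter machine} has states $1,\ldots,h$, two counters with values in
$\NN$, and finitely many transitions. Each transition $a$ has a source state
$\operatorname{src}(a)$, a target state $\operatorname{tgt}(a)$, and an operation
$\inc_c$, $\dec_c$ or $\zero_c$ with $c\in\{1,2\}$. The operation $\inc_c$ adds
$1$ to counter $c$. The operation $\dec_c$ subtracts $1$ and is allowed only if
the counter is positive. The operation $\zero_c$ changes nothing and is allowed
only if the counter is zero. A run is \emph{successful} if it leads from state $1$
to state $h$, with both counters zero at the beginning and at the end.

By Minsky's theorem \cite[Chapter 14]{Min}, the existence of a successful run is
complete for the recursively enumerable sets. (In the halting problem for counter
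machines, the input can be loaded by initial increments, and the counters can be
emptied before halting.)

\begin{prop}\label{prop:machine}
From a two-counter machine one can compute a test system of size $(4,2)$ that
accepts some word if and only if the machine has a successful run. All its
matrices $M_a$ and $N_a$ are lower triangular with diagonal entries in $\{0,1\}$.
\end{prop}

\begin{proof}
Add two states $0$ and $h+1$. Let $\Sigma$ consist of the transitions, a letter
$\start$ with source $0$ and target $1$, and a letter $\fin$ with source $h$ and
target $h+1$. The two new letters carry no operation.

The past is $(1,q,f_1,f_2)^T$. A letter $a$ sets $q$ to $\operatorname{tgt}(a)$.
If its operation is $\inc_c$, $\dec_c$ or $\zero_c$, then it also replaces $f_c$
by $f_c+1$, $f_c-1$ or $0$, respectively. So a zero test is modelled by a reset.

The future is $(G,1)$, where $G(s)$ is the sum of $\gamma(a)$ over the letters $a$
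of $s$, and
\[ \gamma(a)=\begin{cases}
\phantom{-}1&\text{if $a$ is a decrement or $a=\fin$,}\\
-1&\text{if $a$ is an increment or $a=\start$,}\\
\phantom{-}0&\text{if $a$ is a zero test.}\end{cases} \]
Thus $N_a=\bigl(\begin{smallmatrix}1&0\\ \gamma(a)&1\end{smallmatrix}\bigr)$, and
all $M_a,N_a$ have the stated shape.

At an occurrence of the letter $a$ we perform $k=h+2$ tests. In these,
$q,f_1,f_2$ refer to the prefix strictly before that occurrence, and $G$ to the
suffix strictly after it. The tests are:
\begin{enumerate}
\item[(a)] $q-j$ for each of the $h+1$ numbers
$j\in\{0,\ldots,h+1\}\setminus\{\operatorname{src}(a)\}$;
\item[(b)] $f_c$ if $a$ has the operation $\dec_c$; $G$ if $\gamma(a)=-1$; and the
constant $1$ in all other cases.
\end{enumerate}

Suppose that $\rho$ is a successful run. We claim that $w=\start\rho\fin$ is
accepted. Before each letter $a$ we have $q=\operatorname{src}(a)$, so the
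tests (a) are nonzero. The registers $f_c$ hold the true counter values, so they
are positive before a decrement of counter $c$. Finally, since the run ends with
both counters zero, the value of $G$ after any letter other than $\fin$ is one
more than the sum of the counters at that point. So the tests (b) are nonzero,
too.

Conversely, let $w$ be accepted. The register $q$ starts at $0$ and always lies in
$\{0,\ldots,h+1\}$. Hence the tests (a) force $q=\operatorname{src}(a)$ before
each letter $a$. It follows that $w=\start\rho$ or $w=\start\rho\fin$, where
$\rho$ is a path of transitions that starts in state $1$ and, in the second case,
ends in state $h$.

By the tests (b), no decrement is applied to a register with value zero. So
$f_1,f_2\geq0$ throughout. Similarly, $G(s)\geq0$ for every suffix $s$ of $w$, by
induction on the length of $s$: if $as$ is a suffix with $\gamma(a)=-1$, then
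$G(s)\neq0$ by (b), and hence $G(as)=G(s)-1\geq0$. In particular, $G(w)\geq0$.

Let $E\geq0$ be the sum of all values erased by resets along $w$, and let
$f_1^*,f_2^*\geq0$ be the final values of $f_1,f_2$. The number of increments in
$\rho$ exceeds the number of decrements by $E+f_1^*+f_2^*$. Put $\eta=1$ if $w$
ends in $\fin$, and $\eta=0$ otherwise. Then
\[ 0\leq G(w)=\eta-1-(E+f_1^*+f_2^*). \]
This forces $\eta=1$ and $E=f_1^*=f_2^*=0$. So every reset was applied to a
register that was already zero, and $\rho$ is a successful run.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Given a two-counter machine, apply Theorem~\ref{thm:encoding} to the test system
from Proposition~\ref{prop:machine}. The resulting loop has dimension $6$ and
initial vector $(1,0,0,0,0,1)^T$. Its matrices are lower triangular with diagonal
entries in $\{-1,0,1\}$. Its last coordinate is symmetric at all times $n\geq1$ if
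and only if the machine has no successful run. This proves hardness, and we noted
in Section~\ref{sec:setup} that the complement of the problem is recursively
enumerable.
\end{proof}

\subsection{Vector addition systems}
The matrices above are singular. With unitriangular matrices we can still express
reachability in a \emph{vector addition system}. An instance of that problem
consists of a finite set $\Sigma\subseteq\ZZ^e$ and vectors $x,y\in\NN^e$. Writing
$\Delta(w)$ for the sum of the letters of $w\in\Sigma^*$, it asks for a word $w$
such that $x+\Delta(w)=y$ and $x+\Delta(p)\in\NN^e$ for all prefixes $p$ of $w$.
This problem is not primitive recursive \cite{CO,Ler}. We may assume that
$\Sigma\neq\emptyset$ and $x\neq y$.

\begin{lm}\label{lm:vas}
From such an instance one can construct, primitive recursively, a test system that
accepts exactly the words $w$ above, and in which all $M_a,N_a$ are lower
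unitriangular.
\end{lm}

\begin{proof}
Take $P(p)=(1,|p|,\Delta(p))^T$ and $F(s)=(\Delta(s),1)$. Each letter adds
constants to these registers, so its matrices are lower unitriangular. Put
$L=\|x-y\|_\infty+\max_{a\in\Sigma}\|a\|_\infty$. At a letter $a$ with prefix $p$
and suffix $s$ we perform, for all $c\in[e]$ and $j\in[L]$, the three tests
\[ x_c+\Delta(pa)_c+j \qquad\text{and}\qquad
x_c-y_c+\Delta(pas)_c\pm(L|p|+j). \]
For fixed $a$ these are affine-linear in the registers, so
Remark~\ref{re:registers} applies.

If a coordinate of $x+\Delta(p)$ ever becomes negative, then its first negative
value lies in $\{-L,\ldots,-1\}$. Hence the tests of the first kind are all
nonzero if and only if $x+\Delta(p)\in\NN^e$ for all prefixes $p$.

Now let $|w|=n\geq1$ and $D=x_c-y_c+\Delta(w)_c$, so that $|D|\leq Ln$. As the
position and $j$ vary, $L|p|+j$ runs through $[Ln]$. So the remaining tests for
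the coordinate $c$ are all nonzero if and only if $D=0$.
\end{proof}

\subsection{The remaining statements}

\begin{proof}[Proof of Theorem~\ref{thm:variations}]
Part (1) follows from the Main Theorem and Lemma~\ref{lm:normal}. Part (2) follows
from Lemma~\ref{lm:vas} and Theorem~\ref{thm:encoding}, with the outputs $X_n$
and $-X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Regard the $rd^2+3d$ entries of $A_1,\ldots,A_r,v,\lambda,\mu$ as indeterminates
over $\QQ$. For $j,n\geq1$, the difference
\[ \EE[X_n^j]-\EE[Y_n^j]
=r^{-n}\sum_{w\in[r]^n}\bigl((\lambda A_wv)^j-(\mu A_wv)^j\bigr) \]
is a polynomial in them, and equivalence means that all these polynomials vanish.
By Hilbert's basis theorem, finitely many of them generate the same ideal as all
of them. So $J(d,r)$ exists.

Given an upper bound on $J(d,r)$, Lemma~\ref{lm:moment} reduces equivalence to
finitely many computable conditions. This proves decidability for fixed $d$ and
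$r$. For the same reason, a computable bound on $J(6,r)$ would contradict the Main
Theorem, and one on $J(d,2)$ would contradict Theorem~\ref{thm:variations}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:programs}]
For (1), run the loop from the proof of the Main Theorem until a fair coin shows
heads, and let $X$ be the last coordinate at that moment. The distribution of $X$
is the mixture of those of the $X_n$, $n\geq1$, with weights $2^{-n}$. If the
machine has no successful run, then $X$ is symmetric. Otherwise,
Theorem~\ref{thm:encoding} shows that all terms of
$\EE[\sin X]=\sum_{n\geq1}2^{-n}\,\EE[\sin X_n]$ are nonnegative and that at least
one is positive. So the programs returning $X$ and $-X$ have the same output
distribution if and only if there is no successful run.

For (2), take a loop as in Theorem~\ref{thm:variations}(1), and represent a number
$x\in\NN$ by the word of length $x$ over a one-letter alphabet. A matrix with
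entries in $\NN$ is then an update of the registers by concatenation. Consider two
transducers that perform one step of the loop for each input letter, and that
output the two chosen coordinates, respectively. Using the finite control, let
both output the empty word on the empty input. These transducers are equivalent
if and only if the two coordinates are.
\end{proof}

\end{document}
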